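\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathrm{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\mathscr{S}_n}
\newcommand{\vol}{\mathrm{vol}}
\title{\textbf{A short proof of the Bernstein--von Mises theorem for two-step estimation in differential equation models}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
When a regression function is described by ordinary differential equations, a posterior for their parameter can be obtained without solving them. One draws a curve from a spline posterior and finds the parameter for which the curve comes closest to satisfying the equations. Bhaumik and Ghosal gave a Bernstein--von Mises theorem in total variation for this posterior. We give a short proof based on one second moment bound, the implicit function theorem and a comparison of volumes. The response may be multidimensional, and both the equations and the error distribution may be misspecified. The proof works for splines of order $m\geq3$ with $o(n^{1/4})$ knots, whereas the original statement requires $m\geq5$ and $o(n^{1/8})$ knots. It also covers correlated errors and an unknown error variance.
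\end{abstract}

\section{Introduction}

Consider noisy observations $Y=f_\theta(t)+\varepsilon$ of a curve specified only through a system of ordinary differential equations (ODEs)
\begin{equation}
f_\theta'(t)=F(t,f_\theta(t),\theta),\qquad t\in[0,1],\label{ode}
\end{equation}
where $F$ is known and $\theta\in\Theta\subset\R^p$ is to be estimated. The Lotka--Volterra system
\[
f_1'=\theta_1f_1-\theta_2f_1f_2,\qquad f_2'=-\theta_3f_2+\theta_4f_1f_2
\]
is typical. Its right-hand side is simple, but every evaluation of the likelihood calls for a numerical solution.

Two-step methods avoid this cost. \citet{varah} fitted a spline to the data and then chose $\theta$ to make the two sides of \eqref{ode} close along the fitted curve. \citet{brunel} measured closeness by a weighted integral and showed that the resulting estimator is asymptotically normal at the rate $n^{-1/2}$. \citet{gk} obtained this rate with kernel smoothers. Both papers linearize the estimating equation and use an integration by parts to remove the derivative of the fitted curve. We use the same device.

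\citet{bg14} introduced the Bayesian version of the method. Their main result, Theorem 2 of that paper, says that the posterior of $\sqrt n(\theta-\theta_0)$ is asymptotically normal in total variation. The proof bounds the bias and the fluctuations of the spline posterior using results of \citet{zw}, and expands the estimating equation term by term. It then bounds the eigenvalues of the approximating dispersion matrix using \citet{zsw}, and applies the theorem of \citet{bontemps} to the linear term. A revised version appeared as \citet{bg15}. For higher order equations, \citet{bg17} shortened the expansion to one application of the mean value theorem, while relying on the earlier posterior estimates. \citet{bsg} treated partial differential equations. The general theorems on smooth functionals due to \citet{cr} and \citet{rosa} concern weak convergence and the bounded Lipschitz distance, so they do not give the conclusion in total variation.

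This distinction matters. Rounding a normal variable to a fine grid hardly moves it, yet puts its law at total variation distance one from the normal law. Hence a linear expansion with a small remainder is not enough. In the last step of their proof of Theorem 2, \citet{bg14} handle the remainder as a fixed translation. Since it depends on the posterior draw, a further argument is needed there.

In this paper we prove the theorem, including that step, from three observations. First, one second moment bound, obtained from the normal equations, gives all the rates we need. Second, the implicit function theorem makes $\theta$ a continuously differentiable function of the curve. Third, a small random shift of the curve in $p$ smooth directions barely changes the posterior, and as a function of this shift the rescaled parameter is almost a translation. The total variation distance can then be bounded by comparing volumes in $\R^p$. The random shift is a form of Davydov's superstructure method; see \citet{dls}. No pointwise variance estimates, eigenvalue analysis or earlier Bernstein--von Mises theorem are needed. The only result on splines that we quote is their classical approximation rate.

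Section 2 sets up the model and the prior, and Section 3 states the main results. Section 4 deals with correlated errors and unknown variance. All proofs are in Section 5.

\section{Notations, model assumptions and prior specification}

We write $\|\cdot\|$ for the Euclidean norm of a vector and the operator norm of a matrix. For $h:[0,1]\to\R^d$, the $L^2$ and supremum norms are $\|h\|_2$ and $\|h\|_\infty$. The Banach space $C^1$ of continuously differentiable such functions has the norm $\|h\|_{C^1}=\|h\|_\infty+\|h'\|_\infty$. The relations $a_n\lesssim b_n$ and $a_n\ll b_n$ mean $a_n=O(b_n)$ and $a_n=o(b_n)$. We put $\|P-Q\|_{TV}=\sup_E|P(E)-Q(E)|$, the supremum being over Borel sets. Subscripts denote partial derivatives of $F(t,y,\theta)$, so that $F_y$ is $d\times d$ and $F_\theta$ is $d\times p$.

The data $Y$ consist of the $d$-dimensional vectors
\[
Y_i=f_0(x_i)+\varepsilon_i,\qquad i=1,\ldots,n,
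\]
and $Y_{,j}\in\R^n$ collects their $j$th coordinates. The true mean $f_0$ is $m$ times continuously differentiable on $[0,1]$ and need not solve \eqref{ode}. The $nd$ coordinates of the errors are independent with a common law $P_0$, which has mean zero and finite variance $\sigma_0^2$. The points $x_i\in[0,1]$ are deterministic, and their empirical distribution function $Q_n$ satisfies
\begin{equation}
\sup_{t\in[0,1]}|Q_n(t)-t|=o(k_n^{-1}).\label{design}
\end{equation}

Let $N(t)$ be the vector of the $k_n+m-1$ B-splines of order $m$ with interior knots $l/k_n$, $0<l<k_n$, and let $X_n$ be the matrix with rows $N(x_i)^T$. We denote by $\Sn$ the space of functions $f:[0,1]\to\R^d$ with coordinates $f_j=N^T\beta_j$. The working model takes the mean in $\Sn$ and the errors independent $N(0,\sigma^2)$, where $\sigma>0$ is given and may differ from $\sigma_0$. Under the prior, $\beta_1,\ldots,\beta_d$ are independent with
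\begin{equation}
\beta_j\sim N\bigl(0,\,nk_n^{-1}(X_n^TX_n)^{-1}\bigr).\label{prior}
\end{equation}
The inverse exists for large $n$ by Lemma \ref{spline} below. By conjugacy, they are also independent under the posterior $\Pi(\cdot|Y)$, and with $c_n=(1+\sigma^2k_n/n)^{-1}$,
\begin{equation}
\beta_j|Y\sim N\bigl(c_n(X_n^TX_n)^{-1}X_n^TY_{,j},\;c_n\sigma^2(X_n^TX_n)^{-1}\bigr).\label{post}
\end{equation}

Let $\Theta$ be compact, and let $w$ be a bounded measurable nonnegative weight with $w(0)=w(1)=0$. For $f\in C^1$, define
\[
R_f(\eta)=\Bigl\{\int_0^1\|f'(t)-F(t,f(t),\eta)\|^2w(t)\,dt\Bigr\}^{1/2},\qquad
\psi(f)=\arg\min_{\eta\in\Theta}R_f(\eta),
\]
with ties broken in any measurable way. The parameter is $\theta=\psi(f)$, and its true value is $\theta_0=\psi(f_0)$. We assume that $\theta_0$ is an interior point of $\Theta$ and that
\begin{equation}
\inf_{\eta\in\Theta:\,\|\eta-\theta_0\|\geq\epsilon}R_{f_0}(\eta)>R_{f_0}(\theta_0)\qquad\text{for all }\epsilon>0.\label{sep}
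\end{equation}
We assume that $F_{\theta yy}$ and $F_{\theta\theta}$ are continuous on $[0,1]\times\R^d\times\Theta$, together with the lower order derivatives $F$, $F_y$, $F_{yy}$, $F_\theta$ and $F_{\theta y}$. Finally, $t\mapsto F_\theta(t,f_0(t),\theta_0)w(t)$ is taken to be absolutely continuous with a square integrable derivative.

This is the setting of \citet{bg14}. The smoothness of $f_0$ and the interior position of $\theta_0$ are used tacitly there and are stated in \citet{bg15}. The last assumption is implicit in their integration by parts and in their definition of the quantities $\Gamma$ and $B_j$ below.

\section{Main results}

The assumptions of Section 2 are in force throughout. Put
\[
S(t,y,\theta)=F_\theta(t,y,\theta)^T\bigl(f_0'(t)-F(t,f_0(t),\theta_0)\bigr).
\]
With the partial derivatives of $F$ and $S$ evaluated at $(t,f_0(t),\theta_0)$, define
\[
J=\int_0^1(F_\theta^TF_\theta-S_\theta)\,w\,dt,\qquad
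\Gamma(z)=\int_0^1\Bigl\{(S_y-F_\theta^TF_y)\,w-\frac{d}{dt}[F_\theta^Tw]\Bigr\}z\,dt.
\]
When $J$ is nonsingular, we write
\[
Lz=J^{-1}\Gamma(z)=\int_0^1A(t)z(t)\,dt.
\]
The $p\times d$ matrix function $A$ is square integrable, so $\|Lz\|\lesssim\|z\|_2$. The first result shows that $L$ gives the linear part of $\theta-\theta_0$.

\begin{theorem}\label{lin}
Let $J$ be nonsingular, $m\geq3$ and $n^{1/(2m)}\ll k_n\ll n^{1/4}$. Then for every $\epsilon>0$,
\[
\Pi\bigl(\sqrt n\,\|\theta-\theta_0-L(f-f_0)\|>\epsilon\,\big|\,Y\bigr)=o_{P_0}(1).
\]
\end{theorem}

For $f\in\Sn$ we have
\begin{equation}
Lf=\sum_{j=1}^dG_{n,j}^T\beta_j,\qquad G_{n,j}^T=\int_0^1A_{,j}(t)N(t)^T\,dt,\label{coef}
\end{equation}
where $A_{,j}$ is the $j$th column of $A$. Let $B_j=\int_0^1A_{,j}A_{,j}^T\,dt$. We can now state the Bernstein--von Mises theorem.

\begin{theorem}\label{bvm}
Define
\begin{align*}
\mu_n&=\sqrt n\sum_{j=1}^dG_{n,j}^T(X_n^TX_n)^{-1}X_n^TY_{,j}-\sqrt n\,J^{-1}\Gamma(f_0),\\
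\Sigma_n&=n\sum_{j=1}^dG_{n,j}^T(X_n^TX_n)^{-1}G_{n,j}.
\end{align*}
If the conditions of Theorem \ref{lin} hold and $B_1+\cdots+B_d$ is nonsingular, then
\[
\bigl\|\Pi\bigl(\sqrt n(\theta-\theta_0)\in\cdot\,|\,Y\bigr)-N(\mu_n,\sigma^2\Sigma_n)\bigr\|_{TV}=o_{P_0}(1).
\]
\end{theorem}

\subsection*{Remark 1}
Theorem 2 of \citet{bg14} has the same conclusion. It assumes that every $B_j$ is nonsingular and that $n^{1/(2m)}\ll k_n\ll n^{1/8}$, which forces $m\geq5$. Since the $B_j$ are nonnegative definite, it is contained in Theorem \ref{bvm}. The wider range admits quadratic and cubic splines.

\subsection*{Remark 2}
Theorem \ref{lin} is the expansion in the form adopted by \citet{bg15}. The 2014 version bounds the remainder $\theta-\theta_0-L(f-f_0)$ by a multiple of $\|f-f_0\|_{C^1}^2$. That bound follows from \eqref{taylor} and \eqref{mvt} below if $F_{\theta\theta}$ is locally Lipschitz, because then $M-J=O(\|f-f_0\|_{C^1})$.

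Continuity of $F_{\theta\theta}$ alone does not give it. Take $p=d=1$, $\Theta=[-\frac12,\frac12]$, $w(t)=6t(1-t)$, $f_0(t)=t^2-t$ and $F(t,y,\eta)=\eta+(2t-1)g(\eta)$ with $g(\eta)=|\eta|^{2.1}$. Then $\theta_0=0$, $J=1$, $\Sigma_n\to12$, and the stationarity equation reads $\theta-L(f-f_0)=g'(\theta)\{1/5+o_P(1)\}$. As $\theta$ has exact order $n^{-1/2}$, the remainder has exact order $n^{-0.55}$. For $m=5$ and $k_n\sim n^{1/9}$, however, Lemma \ref{rates} gives $\|f-f_0\|_{C^1}^2=O_P(n^{-5/9})$, which is smaller. Theorem \ref{bvm} does not need the quadratic bound.

\section{Extension}

The same proof handles two variants of the model. They correspond to Theorem 3 and Remark 3 of \citet{bg14}.

\begin{theorem}\label{ext}
Assume the conditions of Theorem \ref{bvm}, with the changes described below.
\begin{itemize}
\item[(a)] Let the vectors $\varepsilon_i$ be independent and identically distributed with mean zero and any finite dispersion matrix. Let their working distribution be $N(0,\Sigma)$ for a positive definite $\Sigma=(\sigma_{jl})$. Then Theorem \ref{bvm} holds with $\sigma^2\Sigma_n$ replaced by
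\[
\Sigma_n^*=n\sum_{j,l=1}^d\sigma_{jl}\,G_{n,j}^T(X_n^TX_n)^{-1}G_{n,l}.
\]
\item[(b)] In the model of Section 2 with $\sigma_0>0$, multiply the dispersion matrix in \eqref{prior} by $\sigma^2$, and give $\sigma^2$ an inverse gamma prior with shape $a$ and scale $b$. Then Theorem \ref{bvm} holds with $\sigma^2\Sigma_n$ replaced by $\sigma_0^2\Sigma_n$.
\end{itemize}
\end{theorem}

\subsection*{Remark 3}
\citet{bg14} express the mean and dispersion in (a) through the blocks $\sum_j(\Sigma^{1/2})_{jl}G_{n,j}^T$, $l=1,\ldots,d$. Carrying out the sum over $l$ in their formulas gives $\mu_n$ and $\Sigma_n^*$. Part (b) does not require their fourth moment condition.

\section{Proofs}

Throughout, $n$ is large and $k=k_n$. We quote one approximation result \citep{dbf}: if $g:[0,1]\to\R^d$ is $m$ times continuously differentiable, there are $s_n\in\Sn$ with
\begin{equation}
\|g-s_n\|_\infty\lesssim k^{-m},\qquad\|g'-s_n'\|_\infty\lesssim k^{1-m}.\label{approx}
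\end{equation}
Note that $\Sn\subset C^1$, since $m\geq3$. Let $\langle g,h\rangle_n=n^{-1}\sum_ig(x_i)^Th(x_i)$ and $\|h\|_n^2=\langle h,h\rangle_n$. The first lemma compares norms on $\Sn$. It is standard (compare \citealp{zsw}), and we include its short proof.

\begin{lemma}\label{spline}
Uniformly in $s\in\Sn$,
\[
\|s'\|_2\lesssim k\|s\|_2,\qquad\|s\|_{C^1}\lesssim k^{3/2}\|s\|_2,\qquad\|s\|_n=(1+o(1))\|s\|_2.
\]
\end{lemma}

\begin{proof}
All norms on the polynomials of degree less than $m$ on $[0,1]$ are equivalent. Rescaling to each knot interval, which has length $1/k$, gives the first two bounds. Integration by parts, \eqref{design} and the first bound give
\[
\bigl|\|s\|_n^2-\|s\|_2^2\bigr|=\Bigl|2\int_0^1(Q_n(t)-t)\,s(t)^Ts'(t)\,dt\Bigr|\leq o(k^{-1})\|s\|_2\|s'\|_2=o(1)\|s\|_2^2.\qedhere
\]
\end{proof}

Thus $(\Sn,\langle\cdot,\cdot\rangle_n)$ is a Euclidean space of dimension $K=d(k+m-1)$. Let $W$ be a standard normal vector in this space, independent of $Y$, and let $\hat f\in\Sn$ be the least squares fit to the data. By \eqref{post}, the posterior is the law of $c_n\hat f+\sigma(c_n/n)^{1/2}W$ given $Y$. Let $\Pi^*(\cdot|Y)$ be obtained by replacing $c_n$ with $1$, so that it is the law given $Y$ of
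\begin{equation}
f=\hat f+\sigma n^{-1/2}W.\label{flat}
\end{equation}
From now on the random curve $f$ is given by \eqref{flat}, and $h=f-f_0$. The symbols $O_P$ and $o_P$ refer to the joint law of $(Y,W)$. The next lemma justifies the replacement, which is the comparison made in greater generality by \citet{bontemps}, and provides all the rates.

\begin{lemma}\label{rates}
Under the conditions of Theorem \ref{lin},
\begin{itemize}
\item[(i)] $\|\Pi(\cdot|Y)-\Pi^*(\cdot|Y)\|_{TV}=o_P(1)$;
\item[(ii)] $\sqrt n\,Lh=O_P(1)$, and
\[
\sqrt n\,\|h\|_2=O_P(k^{1/2}),\quad\sqrt n\,\|h'\|_2=O_P(k^{3/2}),\quad\sqrt n\,\|h\|_{C^1}=O_P(k^2).
\]
\end{itemize}
In particular, $\|h\|_{C^1}=o_P(1)$.
\end{lemma}

\begin{proof}
(i) We have $0\leq1-c_n\lesssim k/n$ and $\|\hat f\|_n^2\leq n^{-1}\sum_i\|Y_i\|^2=O_P(1)$. The Kullback--Leibler divergence between the two normal laws is therefore
\begin{equation}
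\frac K2(c_n-1-\log c_n)+\frac{n(1-c_n)^2}{2\sigma^2}\|\hat f\|_n^2=O_P(k^2/n),\label{kl}
\end{equation}
and Pinsker's inequality applies.

(ii) Take $s_n$ from \eqref{approx} with $g=f_0$, and put $V=\sqrt n(f-s_n)\in\Sn$. For $s\in\Sn$, the normal equations $\langle\hat f,s\rangle_n=n^{-1}\sum_iY_i^Ts(x_i)$ give
\[
\langle V,s\rangle_n=\sqrt n\,\langle f_0-s_n,s\rangle_n+n^{-1/2}\sum_{i=1}^n\varepsilon_i^Ts(x_i)+\sigma\langle W,s\rangle_n.
\]
The first term is deterministic, and the other two are independent and centered. Since $\sqrt n\,k^{-m}\to0$,
\begin{equation}
\E\langle V,s\rangle_n^2\leq\bigl(n\|f_0-s_n\|_\infty^2+\sigma_0^2+\sigma^2\bigr)\|s\|_n^2\lesssim\|s\|_n^2.\label{moment}
\end{equation}
By Lemma \ref{spline}, $\|Ls\|\lesssim\|s\|_n$ on $\Sn$. Each coordinate of $L$ is thus represented on $\Sn$ by a vector of bounded norm, and \eqref{moment} gives $LV=O_P(1)$. Summing \eqref{moment} over an orthonormal basis gives $\E\|V\|_n^2\lesssim k$. Now write $\sqrt n\,h=V+\sqrt n(s_n-f_0)$. The assertions follow by applying Lemma \ref{spline} to the first term and \eqref{approx} to the second.
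\end{proof}

Next we study $\psi$. For $g\in C^1$, define
\[
\Psi(g,\eta)=\int_0^1\phi(t,g(t),g'(t),\eta)\,w(t)\,dt,\qquad
\phi(t,y,v,\eta)=F_\theta(t,y,\eta)^T(v-F(t,y,\eta)).
\]
Since $\Psi(g,\eta)=-\frac12\nabla_\eta R_g^2(\eta)$, every interior minimizer of $R_g$ is a zero of $\Psi(g,\cdot)$. In particular, $\Psi(f_0,\theta_0)=0$.

\begin{lemma}\label{smooth}
If $J$ is nonsingular, then $\psi$ is continuously Fr\'echet differentiable on a neighborhood $\mathscr U$ of $f_0$ in $C^1$, and $D\psi(f_0)=L$. Moreover, $\Psi(g,\psi(g))=0$ for $g\in\mathscr U$.
\end{lemma}

\begin{proof}
The first partial derivatives of $\phi$ in $(y,v,\eta)$ are uniformly continuous on compact sets. Hence $\Psi$ is continuously differentiable near $(f_0,\theta_0)$ and may be differentiated under the integral sign. This gives $\partial_\eta\Psi(f_0,\theta_0)=-J$ and
\begin{equation}
\partial_g\Psi(f_0,\theta_0)z=\int_0^1\bigl\{(S_y-F_\theta^TF_y)z+F_\theta^Tz'\bigr\}w\,dt=\Gamma(z),\label{deriv}
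\end{equation}
where we integrated by parts and used $w(0)=w(1)=0$.

The implicit function theorem in Banach spaces \citep[Theorem 10.2.1]{dieudonne} now provides neighborhoods $\mathscr U$ of $f_0$ and $\mathscr V\subset\operatorname{int}\Theta$ of $\theta_0$ such that $\Psi(g,\cdot)$ has exactly one zero in $\mathscr V$ for each $g\in\mathscr U$. This zero is a continuously differentiable function of $g$, with derivative $J^{-1}\Gamma=L$ at $f_0$.

As $g\to f_0$ in $C^1$, we have $R_g\to R_{f_0}$ uniformly on the compact set $\Theta$. By \eqref{sep}, we may shrink $\mathscr U$ so that every minimizer of $R_g$ lies in $\mathscr V$ for $g\in\mathscr U$. Then $\psi(g)$ is the zero just found.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lin}]
By Lemmas \ref{rates} and \ref{smooth}, $(f,\theta)\to(f_0,\theta_0)$ in probability in $C^1\times\R^p$. We may therefore work on the event that $(f,\theta)$ lies in a small fixed ball around this point.

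The function $\phi(t,y,v,\theta_0)$ has continuous second derivatives in $(y,v)$ and is affine in $v$. Its Taylor remainder thus has no term quadratic in the increment of $v$. By \eqref{deriv}, the Cauchy--Schwarz inequality and Lemma \ref{rates},
\begin{equation}
\|\Psi(f,\theta_0)-\Gamma(h)\|\lesssim\|h\|_2^2+\|h\|_2\|h'\|_2=O_P(k^2/n)=o_P(n^{-1/2}).\label{taylor}
\end{equation}
On the other hand, $\Psi(f,\theta)=0$ implies
\begin{equation}
\Psi(f,\theta_0)=M(\theta-\theta_0),\qquad M=-\int_0^1\partial_\eta\Psi\bigl(f,\theta_0+\lambda(\theta-\theta_0)\bigr)\,d\lambda.\label{mvt}
\end{equation}
Here $M=J+o_P(1)$ by continuity, and $\sqrt n\,\Gamma(h)=O_P(1)$ by Lemma \ref{rates}. Hence
\begin{equation}
\sqrt n(\theta-\theta_0)=\bigl(J^{-1}+o_P(1)\bigr)\bigl(\sqrt n\,\Gamma(h)+o_P(1)\bigr)=\sqrt n\,Lh+o_P(1).\label{expansion}
\end{equation}
Markov's inequality turns this into the assertion for $\Pi^*(\cdot|Y)$, and Lemma \ref{rates}(i) transfers it to $\Pi(\cdot|Y)$.
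\end{proof}

To pass to total variation we need one more lemma. It is an elementary quantitative instance of the convergence in variation of image measures, studied in general by \citet{abp}. Let $\mathbb B_\delta=\{u\in\R^p:\|u\|\leq\delta\}$.

\begin{lemma}\label{volume}
Let $U$ be uniform on $\mathbb B_\delta$ and let $0\leq\epsilon<1$. Suppose that $r:\mathbb B_\delta\to\R^p$ is $\epsilon$-Lipschitz and $\sup_u\|r(u)\|\leq\epsilon\delta$. Then the laws $P$ of $U+r(U)$ and $Q$ of $U$ satisfy
\[
\|P-Q\|_{TV}\leq\Bigl(\frac{1+\epsilon}{1-\epsilon}\Bigr)^p-1.
\]
\end{lemma}

\begin{proof}
The map $u\mapsto u+r(u)$ sends $\mathbb B_\delta$ injectively into $\mathbb B_{(1+\epsilon)\delta}$. Its inverse is $(1-\epsilon)^{-1}$-Lipschitz, and so multiplies volumes by at most $(1-\epsilon)^{-p}$. Hence both $P$ and $Q$ are bounded above by the measure
\[
\nu(E)=\frac{\vol(E\cap\mathbb B_{(1+\epsilon)\delta})}{(1-\epsilon)^p\,\vol(\mathbb B_\delta)}.
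\]
For every Borel set $E$, both $P(E)$ and $Q(E)$ then lie between $\nu(E)-(\nu(\R^p)-1)$ and $\nu(E)$. They differ by at most $\nu(\R^p)-1$, which is the stated bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bvm}]
Put $T_n(g)=\sqrt n(\psi(g)-\theta_0)$ and $Z_n(g)=\sqrt n\,L(g-f_0)$. Write $\rho(\xi,\zeta)$ for the total variation distance between the conditional laws of $\xi$ and $\zeta$ given $Y$. By \eqref{coef} and \eqref{post} with $c_n$ replaced by $1$, the law of $Z_n(f)$ given $Y$ is exactly $N(\mu_n,\sigma^2\Sigma_n)$. In view of Lemma \ref{rates}(i), it suffices to show that $\rho(T_n(f),Z_n(f))=o_P(1)$.

We first choose the directions of the shift. Since $L(A^Tu)=(B_1+\cdots+B_d)u$, the map $L$ sends $L^2$ onto $\R^p$. The image of the polynomials is a dense subspace of $\R^p$, hence all of $\R^p$. So there is a $d\times p$ matrix $H$ of polynomials with $LH=I_p$, where $L$ acts on each column. By \eqref{approx}, there are matrices $\tilde H_n$ with columns in $\Sn$ that converge to $H$ in $C^1$. Then $L\tilde H_n\to I_p$, and $H_n=\tilde H_n(L\tilde H_n)^{-1}$ satisfies
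\begin{equation}
H_nu\in\Sn,\qquad L(H_nu)=u,\qquad\|H_nu\|_{C^1}\leq C\|u\|\qquad(u\in\R^p),\label{dir}
\end{equation}
with $C$ independent of $n$.

Fix $\delta>0$. Let $U$ be uniform on $\mathbb B_\delta$ and independent of $(Y,W)$, and set $\tilde f=f+n^{-1/2}H_nU$. Shifting a standard normal vector by a vector of length $\ell$ changes its law by at most $\ell/2$ in total variation. Applying this to $W$ in \eqref{flat} and averaging over $U$, we get $\rho(f,\tilde f)\leq C\delta/(2\sigma)$. By the triangle inequality,
\begin{equation}
\rho(T_n(f),Z_n(f))\leq C\delta/\sigma+\rho(T_n(\tilde f),Z_n(\tilde f)).\label{shift}
\end{equation}

To bound the last term, condition on $(Y,W)$, so that only $U$ is random. With $r_n(u)=(T_n-Z_n)(f+n^{-1/2}H_nu)$, we obtain from \eqref{dir} that
\[
Z_n(\tilde f)=Z_n(f)+U,\qquad T_n(\tilde f)=Z_n(f)+U+r_n(U).
\]
By \eqref{expansion}, $r_n(0)=o_P(1)$. By Lemma \ref{rates} and \eqref{dir}, the curves $f+n^{-1/2}H_nu$ tend to $f_0$ in $C^1$ in probability, uniformly in $u\in\mathbb B_\delta$. With probability tending to one they all lie in $\mathscr U$, and then
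\[
Dr_n(u)=\bigl\{D\psi(f+n^{-1/2}H_nu)-D\psi(f_0)\bigr\}H_n.
\]
The continuity of $D\psi$ and the bound in \eqref{dir} show that
\[
\epsilon_n:=\delta^{-1}\|r_n(0)\|+\sup_{u\in\mathbb B_\delta}\|Dr_n(u)\|=o_P(1).
\]
On $\mathbb B_\delta$, the map $r_n$ is $\epsilon_n$-Lipschitz and bounded by $\epsilon_n\delta$. By Lemma \ref{volume}, the total variation distance $\Delta_n$ between the laws of $T_n(\tilde f)$ and $Z_n(\tilde f)$ given $(Y,W)$ is $o_P(1)$. Since $\Delta_n\leq1$, averaging over $W$ and then over $Y$ gives
\[
\E\,\rho(T_n(\tilde f),Z_n(\tilde f))\leq\E\Delta_n\to0.
\]
As $\delta$ was arbitrary, \eqref{shift} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ext}]
Apart from the law of $Z_n(f)$, the error variances entered the argument only through \eqref{kl}, \eqref{moment} and \eqref{shift}.

(a) In an orthonormal eigenbasis of $\Sigma$, the prior is unchanged and the working errors have independent coordinates. Applying \eqref{kl} to each coordinate, we may replace the posterior by the law of $f=\hat f+n^{-1/2}\Sigma^{1/2}W$. Then $Z_n(f)$ has the law $N(\mu_n,\Sigma_n^*)$ given $Y$. Inequality \eqref{moment} holds with $\sigma_0^2$ and $\sigma^2$ replaced by the operator norms of the true and working dispersion matrices. Inequality \eqref{shift} holds with $1/\sigma$ replaced by $\|\Sigma^{-1/2}\|$. The rest is unchanged.

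(b) Given $\sigma$, the posterior is \eqref{post} with $c_n=(1+k/n)^{-1}$. The posterior of $\sigma^2$ is inverse gamma with shape $a+nd/2$ and scale
\[
b+\frac12\Bigl(\sum_{i=1}^n\|Y_i\|^2-nc_n\|\hat f\|_n^2\Bigr).
\]
The law of large numbers and Chebyshev's inequality give $n^{-1}\sum_i\|Y_i\|^2=\|f_0\|_n^2+d\sigma_0^2+o_P(1)$. Also $\|\hat f-f_0\|_n=o_P(1)$, by \eqref{approx} and by \eqref{moment} with $\sigma=0$. The scale is therefore $nd\sigma_0^2/2+o_P(n)$, and a posterior draw $\sigma$ tends to $\sigma_0$ in probability.

Use this draw in \eqref{flat}, with $W$ independent of $(Y,\sigma)$, and condition on $(Y,\sigma)$ wherever we conditioned on $Y$. Since $\sigma\to\sigma_0>0$, the estimate \eqref{kl} remains valid, and the term $C\delta/\sigma$ in \eqref{shift} is at most $2C\delta/\sigma_0$ with probability tending to one. Lemma \ref{rates}(ii) remains valid because the moment bound holds separately for $\sqrt n(\hat f-s_n)$ and for $W$. Hence the posterior of $\sqrt n(\theta-\theta_0)$ given $\sigma$ is within $o_P(1)$ of $N(\mu_n,\sigma^2\Sigma_n)$ in total variation. The distance from this law to $N(\mu_n,\sigma_0^2\Sigma_n)$ is at most $\|N(0,\sigma^2I_p)-N(0,\sigma_0^2I_p)\|_{TV}=o_P(1)$. All these distances are bounded by one, so averaging over $\sigma$ gives the result.
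\end{proof}

\end{document}
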